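\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{deflem}[thm]{Definition and Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newenvironment{remark}[1][Remark]{\par\smallskip\noindent\textsc{#1. }}{\par\smallskip}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}

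\begin{document}

\title[B\"ottcher's Theorem at an Essential Singularity]{B\"ottcher's theorem on a full neighborhood\\ of an essential singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any two exponential maps $E_\kappa(z)=\exp(z)+\kappa$ are quasiconformally conjugate on a full neighborhood of infinity. Rempe's analogs of B\"ottcher's theorem give a conjugacy only on the nowhere dense set of points whose orbits never leave such a neighborhood. We also determine the order of magnitude of the least possible dilatation.

More generally, let two transcendental entire or meromorphic functions with bounded sets of finite singular values be quasiconformally equivalent. We prove that the equivalence can be turned into a conjugacy outside a compact set, with an arbitrarily small increase in dilatation.
\end{abstract}

\maketitle

\section{Introduction}

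By B\"ottcher's theorem \cite{milnor}, two polynomials $p$ and $q$ of the same degree $d\geq2$ cannot be told apart near $\infty$: there is a conformal map $\Psi$ with $\Psi(p(z))=q(\Psi(z))$ for all $z$ of sufficiently large modulus.

For the exponential maps $E_\kappa(z)=\exp(z)+\kappa$, Rempe proved the following substitute \cite[Theorem 1.1]{R1}. Given $\kappa_1$, $\kappa_2$ and a large number $R$, some quasiconformal map of the plane conjugates $E_{\kappa_1}$ to $E_{\kappa_2}$ on $J_R(E_{\kappa_1})$, where
\[ J_R(f):=\{z\in\C: |f^n(z)|\geq R\text{ for all }n\geq1\}, \]
and corresponding escaping orbits are asymptotic to each other. He later obtained a conjugacy on $J_R(f)$ for any two entire functions with bounded singular sets that are quasiconformally equivalent near infinity \cite[Theorem 1.1]{R2}. For affinely equivalent functions, Rempe and Stallard \cite{RS} showed that its dilatation can be taken close to one. The survey \cite[Section 8]{BR} gives an account of this theory.

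These results differ from B\"ottcher's in one essential respect. For large $R$ the set $J_R(f)$ is nowhere dense, and membership in it depends on the whole future of a point. A conjugacy on a neighborhood of the Julia set is available when both functions are of disjoint type \cite[Theorem 3.1]{R2}; for exponential maps, this means that both have an attracting fixed point. We show that no assumption on the dynamics and no restriction on the orbits is needed. B\"ottcher's functional equation can be solved on the complement of a disk.

\begin{thm}[Conjugacy on a Neighborhood of Infinity]\label{thm:exp}
There is an absolute constant $C$ with the following property. Let $\kappa_1,\kappa_2\in\C$ and $R\geq C(1+|\kappa_1|+|\kappa_2|)$, and set $K:=1+C|\kappa_1-\kappa_2|/R$. Then there are $K$-quasiconformal maps $\Psi,\Phi:\C\to\C$ which coincide on $\{|z|\geq R\}$ and satisfy
\begin{align}
 \Psi(E_{\kappa_1}(z))&=E_{\kappa_2}(\Psi(z)) &&\text{whenever }|z|\geq R,\label{eqn:outer}\\
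 \Phi(E_{\kappa_1}(z))&=E_{\kappa_2}(\Phi(z)) &&\text{whenever }|E_{\kappa_1}(z)|\geq R,\label{eqn:tract}\\
 |\Phi(z)-z|&\leq \frac{C\,|\kappa_1-\kappa_2|}{R+\exp(\re z)} &&\text{for all }z\in\C.\label{eqn:asymptotics}
\end{align}
\end{thm}

\begin{remark}[Remark 1]
Restricting (\ref{eqn:tract}) and (\ref{eqn:asymptotics}) to $J_R(E_{\kappa_1})$ gives the statement from \cite{R1} quoted above, with the same order of magnitude for $R$.
\end{remark}

\begin{remark}[Remark 2]
The theorem is optimal in three ways. The disk cannot be omitted from (\ref{eqn:outer}), since two exponential maps need not be conjugate even on their escaping sets \cite[Proposition 2.1]{R1}. If $|\im(\kappa_1-\kappa_2)|\leq\pi$, as can be arranged by conjugating with a translation, then the bound on $K-1$ is best possible up to the value of $C$ (Proposition \ref{prop:lower}). Finally, ``quasiconformal'' cannot be improved to ``locally bi-Lipschitz'' (Proposition \ref{prop:lipschitz}).
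\end{remark}

The construction uses nothing specific to the exponential function, and it allows poles. Let $\B$ denote the class of transcendental meromorphic functions on $\C$ (entire functions included) whose finite critical and asymptotic values form a bounded set.

\begin{thm}[Equivalence Implies Conjugacy]\label{thm:main}
Let $f\in\B$, let $\phi,\psi:\C\to\C$ be $K$-quasiconformal, and set $g:=\psi\circ f\circ\phi^{-1}$. Suppose that $g$ is meromorphic on $\phi(\{z:|f(z)|>r\})$ for some $r>0$.

Then for every $K'>K$ there are $K'$-quasiconformal maps $\Phi,\Psi:\C\to\C$ and $R>0$ such that $g=\Psi\circ f\circ\Phi^{-1}$ on $\C$ and $\Phi=\Psi$ on $\{|z|\geq R\}$. In particular,
\begin{align}
 \Psi(f(z))&=g(\Psi(z))&&\text{whenever }|z|\geq R,\label{eqn:outerB}\\
 \Phi(f(z))&=g(\Phi(z))&&\text{whenever }|f(z)|\geq R.\label{eqn:tractB}
\end{align}
\end{thm}

\begin{remark}[Remark 1]
The main case is that in which $g$ is meromorphic on all of $\C$; then $f$ and $g$ are called \emph{$K$-quasiconformally equivalent} (compare \cite{EL}). The weaker hypothesis covers the local equivalence used in \cite{R2}. Indeed, suppose that $g_1$ is meromorphic and $\psi\circ f=g_1\circ\phi$ wherever $|f|$ is large. Then $g_1=g$ wherever $|g|$ is large, so (\ref{eqn:tractB}) holds for $g_1$ once $R$ is increased. Thus \emph{quasiconformal equivalence and quasiconformal conjugacy near infinity are the same relation}.
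\end{remark}

\begin{remark}[Remark 2]
The assumption $f\in\B$ cannot be dropped, as an example from \cite[Section 1]{R2} shows. The maps $z-1-\exp(z)$ and $z+1-\exp(z)$ are affinely equivalent. The first has an invariant left half plane of escaping points, while the escaping set of the second has no interior.
\end{remark}

The methods of \cite{R2} concern logarithmic singularities over $\infty$. For orbits that travel from the vicinity of one pole to that of another, we are not aware of an earlier conjugacy theorem, even on $J_R(f)$. We note one consequence for the escaping set $I(f)$, which consists of the points whose iterates are all finite and tend to $\infty$.

\begin{cor}[Size of Escaping Sets]\label{cor:dimension}
Let $f,g\in\B$ be $K$-quasiconformally equivalent. Then $I(f)$ has positive area if and only if $I(g)$ does, and the Hausdorff dimensions satisfy (with $1/0=\infty$)
\[ \frac{1}{\dim I(g)}-\frac12\leq K\left(\frac{1}{\dim I(f)}-\frac12\right). \]
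In particular, $\dim I(f)=\dim I(g)$ if $f$ and $g$ are affinely equivalent.
\end{cor}

For entire functions, the last statement is the theorem of Rempe and Stallard \cite{RS}. For functions with poles of bounded multiplicity for which $\infty$ is not an asymptotic value, compare the dimension formula of Mayer and Urba\'nski \cite{MU}. Aspenberg and Cui \cite{AC} showed that the two dimensions can differ when $K>1$.

Our proof keeps the basic scheme of \cite{R1,R2}: we iterate forward under one map and backward under the other, and then extend the resulting holomorphic motion. The expansion that drives this goes back to Eremenko and Lyubich \cite{EL}, and the dilatation is controlled through the size of the parameter disk, as in \cite{RS}. The new difficulty is that orbits return to the boundary of $\{|z|\geq R\}$. An interpolation performed there therefore alters its own boundary values, and repeating it would accumulate dilatation. We avoid this by interpolating only once, on a \emph{nice set}. Such sets come from the work of Martens on interval maps; they were constructed for rational maps by Rivera-Letelier \cite{RL} and for transcendental maps by Dobbs \cite{dobbs}. We borrow their idea of enlarging a set by its own pullbacks. Our set, however, is not a small neighborhood of a point. It covers the part of a large circle on which $|f|$ is large, and we need a bound on its winding that is independent of $f$ (Lemma \ref{lem:winding}).

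\subsection*{Organization of the article}
Section \ref{sec:obstructions} contains two negative results that limit the regularity of a conjugacy; it is not used later. In Section \ref{sec:motions} we state a version of our results for holomorphic families, Theorem \ref{thm:family}. The nice set is constructed in Section \ref{sec:nice}, and Theorem \ref{thm:family} is proved in Section \ref{sec:construction}. The results stated above are deduced in Section \ref{sec:proofs}, and Section \ref{sec:questions} lists some open problems.

\subsection*{Remarks on notation}
We write $\D_r:=\{|z|<r\}$ and $\D:=\D_1$. Quasiconformal maps are orientation-preserving homeomorphisms of $\C$, extended to fix $\infty$; see \cite{AIM} for their standard properties. Hyperbolic metrics have curvature $-1$. By Koebe's theorem, the hyperbolic density of a simply connected domain $U\subsetneq\C$ satisfies
\begin{equation}\label{eqn:koebe}
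 \rho_U(z)\geq\frac{1}{2\dist(z,\partial U)}.
\end{equation}
The symbol $\blacksquare$ closes a proof, and $\square$ marks a result quoted from the literature.

\section{Obstructions to Higher Regularity}\label{sec:obstructions}

Before constructing a conjugacy, we explain how regular it can be. We use the following standard estimate: if $h$ is $(1+\eps)$-quasiconformal, $\eps\leq1$, and $h$ fixes two points $\pm p\neq0$, then
\begin{equation}\label{eqn:nearid}
 |h(z)-z|=O(\eps|p|)\quad\text{for }|z|\leq2|p|,
\end{equation}
with an absolute constant. (Take $p=1$, embed $h$ in a holomorphic family by scaling its Beltrami coefficient, and apply the Schwarz lemma in the parameter.)

\begin{prop}[Lower Bound on the Dilatation]\label{prop:lower}
There is an absolute constant $c_0>0$ such that the following holds. If $R\geq2\pi+|\kappa_1|+|\kappa_2|$ and $\Psi$ is a $K$-quasiconformal map satisfying (\ref{eqn:outer}), then
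\[ K\geq1+c_0\dist(\kappa_1-\kappa_2,2\pi i\Z)/R. \]
\end{prop}

\begin{proof}
Since $|\kappa_1-\kappa_2|\leq R$, we may assume that $\eps:=K-1$ is smaller than a suitable absolute constant. The map $E_{\kappa_1}$ takes every value other than $\kappa_1$ on $\{|z|\geq R\}$, and $E_{\kappa_2}$ omits $\kappa_2$. Hence $\Psi(\kappa_1)=\kappa_2$.

So $\Psi$ lifts to a $K$-quasiconformal map $\Phi$ with $E_{\kappa_2}\circ\Phi=\Psi\circ E_{\kappa_1}$ and $\Phi(z+2\pi i)=\Phi(z)+2\pi i$. On the connected set $\{|z|\geq R\}$, the difference $\Phi-\Psi$ takes values in $2\pi i\Z$. We may therefore choose the lift so that $\Phi=\Psi$ there.

Let $b:=\Phi(0)$, and pick $p\in2\pi i\Z$ with $R\leq|p|\leq2R$. Both $\Phi-b$ and $\Psi-b$ fix $\pm p$. By (\ref{eqn:nearid}),
\[ \Phi(z)=z+b+O(\eps R)\quad\text{and}\quad\Psi(z)=z+b+O(\eps R)\qquad(|z|\leq2R). \]
In particular, $\kappa_2-\kappa_1=b+O(\eps R)$. Moreover,
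\[ \exp(\Phi(\log R))=\Psi(\kappa_1+R)-\Psi(\kappa_1)=R\,(1+O(\eps)), \]
so $\Phi(\log R)-\log R$ is within $O(\eps)$ of $2\pi i\Z$. Therefore $b$, and with it $\kappa_2-\kappa_1$, is within $O(\eps R)$ of $2\pi i\Z$.
\end{proof}

\begin{prop}[No Lipschitz Conjugacy]\label{prop:lipschitz}
Suppose that (\ref{eqn:outer}) holds for some $R$ and some locally bi-Lipschitz homeomorphism $\Psi$ of $\C$. Then $\kappa_2$ is congruent to $\kappa_1$ or to $\cl{\kappa_1}$ modulo $2\pi i$.
\end{prop}

\begin{proof}
Every $E_\kappa$ has infinitely many fixed points $z$, with multipliers $\mu=\exp(z)=z-\kappa$. Write $t:=|\mu|$ and $x:=\re\mu=\log t-\re\kappa$. If $\im\mu>0$ and $t\to\infty$, then modulo $2\pi$ we have
\[ \im\kappa\equiv\arg\mu-\im\mu=\frac{\pi}{2}-t+\frac{x^2-2x}{2t}+o(1/t). \]

Take a sequence of fixed points of $E_{\kappa_1}$ tending to $\infty$, together with their images under $\Psi$. We pass to a subsequence and replace either parameter by its complex conjugate if necessary, so that all multipliers have positive imaginary part. A bi-Lipschitz conjugacy preserves the rate at which backward orbits converge to a repelling fixed point. Thus corresponding fixed points have the same value of $t$. With $x_j:=\log t-\re\kappa_j$, we obtain
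\[ \im(\kappa_1-\kappa_2)\equiv\frac{(x_1-x_2)(x_1+x_2-2)}{2t}+o(1/t)\pmod{2\pi}. \]
The right side tends to zero. Hence $\im(\kappa_1-\kappa_2)\in2\pi\Z$, and the right side vanishes for large $t$. Since $x_1+x_2\to\infty$, this forces $\re\kappa_1=\re\kappa_2$.
\end{proof}

\section{Holomorphic Motions and Their Lifts}\label{sec:motions}

A \emph{holomorphic motion} of a set $X\subset\C$ is a family $h=(h_\lambda)_{\lambda\in\D}$ of injective maps $h_\lambda:X\to\C$ such that $h_0=\id$ and $\lambda\mapsto h_\lambda(z)$ is holomorphic for each $z\in X$. Continuity in $z$ is not part of the definition, so we shall never have to verify it.

\begin{prop}[$\lambda$-Lemma \cite{MSS,bersroyden,slodkowski}]\label{prop:lambda}
Every holomorphic motion of a subset of $\C$ extends to a holomorphic motion of $\C$. If $h$ is a holomorphic motion of $\C$, then $(\lambda,z)\mapsto(\lambda,h_\lambda(z))$ is a homeomorphism of $\D\times\C$, and $h_\lambda$ is $\frac{1+|\lambda|}{1-|\lambda|}$-quasiconformal. \hfill$\square$
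\end{prop}

\begin{lem}[Gluing]\label{lem:gluing}
Let $O\subset\C$ be open, and let $h$ and $h'$ be holomorphic motions of $\C$ that agree on $\partial O$. Then the family that equals $h'$ on $O$ and $h$ on $\C\setminus O$ is a holomorphic motion.
\end{lem}

\begin{proof}
The homeomorphisms $h_\lambda^{-1}\circ h'_\lambda$ fix $\partial O$ pointwise. So for $z\in O$, the continuous map $\lambda\mapsto h_\lambda^{-1}(h'_\lambda(z))$ avoids $\partial O$, and hence stays in $O$. Thus $h'_\lambda(O)\subset h_\lambda(O)$, which gives injectivity.
\end{proof}

From now until the end of Section \ref{sec:construction}, we fix $f\in\B$ and $r>0$ such that $\D_r$ contains $f(0)$ and the closure of the set of finite singular values. We set
\[ W:=\C\setminus\cl{\D_r},\qquad \HH:=\{\zeta:\re\zeta>\log r\},\qquad T^*:=f^{-1}(W),\qquad T:=T^*\cup f^{-1}(\infty). \]
Then $f:T^*\to W$ is a covering map. A component of $T^*$ is either simply connected or a punctured disk. In the second case the puncture is a pole, because $f$ is transcendental. So every component of the open set $T$ is simply connected (compare \cite{EL,ripponstallard}). Since $0\notin T$, each component carries a branch of the logarithm.

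Let $d_T$ denote hyperbolic distance in the components of $T$, with $d_T=\infty$ between different components. We write $D_T(z,t)$ for the open $d_T$-disk of radius $t$ around $z$, and $d_\HH$ for hyperbolic distance in $\HH$. Suppose that $z\in T^*$ and $\exp(\zeta)=f(z)$. Lifting $\exp:\HH\to W$, we obtain a holomorphic map $\Pi:\HH\to T^*$ with
\begin{equation}\label{eqn:Pi}
 f\circ\Pi=\exp,\qquad\Pi(\zeta)=z,\qquad d_T(\Pi(\xi),\Pi(\xi'))\leq d_\HH(\xi,\xi').
\end{equation}
The inequality is the Schwarz--Pick lemma.

\begin{defn}[Admissible Triples]
Let $K_0\geq1$ and $r_1>r$. A triple $(\phi,\psi,\eta)$ of holomorphic motions of $\C$ is \emph{$(K_0,r_1)$-admissible} if, for all $\lambda\in\D$,
\begin{enumerate}
 \item $\phi_\lambda$, $\psi_\lambda$ and $\eta_\lambda$ are $K_0$-quasiconformal,
 \item $f_\lambda:=\psi_\lambda\circ f\circ\phi_\lambda^{-1}$ is holomorphic on $\phi_\lambda(T^*)$, and
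 \item $\eta_\lambda=\psi_\lambda$ on $\cl{\D_r}$ and $\eta_\lambda=\phi_\lambda$ on $\{|z|\geq r_1\}$.
\end{enumerate}
\end{defn}

Both main theorems will follow from the next statement.

\begin{thm}[Holomorphic Families of Conjugacies]\label{thm:family}
There is a number $L>1$, depending only on $K_0$, such that for every $(K_0,r_1)$-admissible triple there are holomorphic motions $\Phi$ and $\Psi$ of $\C$ with
\begin{enumerate}
 \item $f_\lambda\circ\Phi_\lambda=\Psi_\lambda\circ f$ on $\C$,
 \item $\Phi_\lambda=\Psi_\lambda$ on $\{|z|\geq Lr_1\}$, and
 \item $\Psi_\lambda=\eta_\lambda$ on $\cl{\D_r}\cup(\C\setminus T)$.
\end{enumerate}
\end{thm}

Fix an admissible triple. The following lemma is well known; we include its short proof.

\begin{lem}[Lifts are Holomorphic]\label{lem:holomorphic}
Let $\ell:\D\to T^*$ be continuous. If $u(\lambda):=\psi_\lambda(f(\ell(\lambda)))$ is holomorphic, then so is $v(\lambda):=\phi_\lambda(\ell(\lambda))$.
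\end{lem}

\begin{proof}
The function $F(\lambda,z):=f_\lambda(z)$ is continuous on the open set $\{(\lambda,z):z\in\phi_\lambda(T^*)\}$ and holomorphic in $z$. By Cauchy's formula, $\partial_zF$ is continuous. Fix a point $(\lambda_0,z_0)$ of this set and write $z_0=\phi_{\lambda_0}(x)$. Since $F(\lambda,\phi_\lambda(x))=\psi_\lambda(f(x))$, we have
\[ F(\lambda,z_0)=\psi_\lambda(f(x))-\bigl(\phi_\lambda(x)-z_0\bigr)\bigl(\partial_zF(\lambda_0,z_0)+o(1)\bigr)\qquad(\lambda\to\lambda_0). \]
So $F$ is complex differentiable in $\lambda$, and hence holomorphic in both variables. Each $f_\lambda$ is locally injective on $\phi_\lambda(T^*)$, so $\partial_zF\neq0$. Now apply the implicit function theorem to $F(\lambda,v(\lambda))=u(\lambda)$.
\end{proof}

\begin{deflem}[Lift of a Motion]\label{lem:lift}
Let $h$ be a holomorphic motion of $\C$ with $h=\psi$ on $\cl{\D_r}$. For $z\in T^*$, let $\ell_z:\D\to T^*$ be the continuous map determined by
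\[ \ell_z(0)=z\quad\text{and}\quad f(\ell_z(\lambda))=\psi_\lambda^{-1}(h_\lambda(f(z))). \]
Set $(\LL h)_\lambda(z):=\phi_\lambda(\ell_z(\lambda))$ for $z\in T^*$, and $(\LL h)_\lambda(z):=\phi_\lambda(z)$ otherwise. Then $\LL h$ is a holomorphic motion of $\C$, and $f_\lambda\circ(\LL h)_\lambda=h_\lambda\circ f$ on $\C$.
\end{deflem}

\begin{proof}
The homeomorphism $\psi_\lambda^{-1}\circ h_\lambda$ fixes $\cl{\D_r}$ pointwise and so preserves $W$. Hence $\ell_z$ exists and is unique. Holomorphic dependence on $\lambda$ follows from Lemma \ref{lem:holomorphic}. The functional equation holds on $T^*$ by definition. It holds elsewhere because $h_\lambda=\psi_\lambda$ on $\cl{\D_r}\cup\{\infty\}$.

Since $\ell_z(\lambda)\in T^*$, injectivity only has to be checked on $T^*$. If $\ell_z(\lambda)=\ell_{z'}(\lambda)$ for some $\lambda$, then $f(z)=f(z')$. So $\ell_z$ and $\ell_{z'}$ are lifts of the same map and agree at one point. Hence they are equal, and $z=z'$.
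\end{proof}

The discrepancy between $\phi$ and $\psi$ near infinity is measured by
\[ \chi_\lambda:=\psi_\lambda^{-1}\circ\eta_\lambda. \]
These maps fix $\cl{\D_r}$ pointwise. They therefore lift to a continuous family of $K_0^2$-quasiconformal maps $\wt\chi_\lambda:\C\to\C$ with $\exp\circ\wt\chi_\lambda=\chi_\lambda\circ\exp$ and $\wt\chi_0=\id$. By continuity in $\lambda$, each $\wt\chi_\lambda$ is the identity outside $\HH$.

\begin{lem}[Bounded Displacement]\label{lem:displacement}
There is $c\geq1$, depending only on $K_0$, such that $d_\HH(\wt\chi_\lambda(\zeta),\zeta)\leq c$ for all $\lambda\in\D$ and $\zeta\in\HH$.
\end{lem}

\begin{proof}
Conjugate by the affine map that takes $\HH$ to $\{\re\xi>0\}$ and $\zeta$ to $1$. The $K_0^2$-quasiconformal maps that fix $\{\re\xi\leq0\}$ pointwise form a compact family. Their values at $1$ therefore form a compact subset of $\{\re\xi>0\}$.
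\end{proof}

\section{A Nice Set}\label{sec:nice}

We are looking for a motion $\Psi$ that equals $\psi$ on $\cl{\D_r}$ and satisfies $\LL\Psi=\Psi$ near infinity. The plan is to use $\eta$ inside a large circle, and to define $\Psi$ outside it by repeated lifting. Off $T$ the two rules are compatible, since both give $\phi$. Where the circle passes through $T$, they have to be separated by a buffer, which we construct in this section.

With $c$ as in Lemma \ref{lem:displacement}, set
\[ M:=10\pi e^{16c},\qquad R_0:=r_1e^{10c+M},\qquad L:=e^{18c+M}. \]
We define the open sets
\begin{align*}
 G&:=\{z\in T^*:|z|>R_0\}\quad\text{and}\\
 V(t)&:=\bigcup\bigl\{D_T(w,t):w\in T,\ |w|=R_0\bigr\}.
\end{align*}

\begin{lem}[Contraction]\label{lem:contraction}
Let $w\in T$ with $|w|\geq R_0$. Then $D_T(w,5c)\subset\{|z|>r_1e^M\}$, and every branch of the logarithm on this disk satisfies
\[ d_\HH(\log z,\log z')\leq\tfrac12d_T(z,z'). \]
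Furthermore, $V(4c)\subset\{r_1e^M<|z|<Lr_1\}$.
\end{lem}

\begin{proof}
Since $0\notin T$, (\ref{eqn:koebe}) gives $\rho_T(z)\geq1/(2|z|)$. Hence $\bigl|\log|z|-\log|w|\bigr|\leq2d_T(z,w)$, and both inclusions follow. On $D_T(w,5c)$, the pullback of the hyperbolic metric of $\HH$ under the logarithm has density
\[ \frac{1}{|z|\log(|z|/r)}\leq\frac1{4|z|}\leq\frac{\rho_T(z)}2. \]
As hyperbolic disks are geodesically convex, this proves the estimate.
\end{proof}

The components of $T$ may spiral around the origin any number of times, and they may cross the circle $\{|z|=R_0\}$ on every turn. The next lemma shows that the components of $V(4c)$ cannot do so.

\begin{lem}[Bounded Winding]\label{lem:winding}
Let $U\subset V(4c)$ be connected. Then $\log U$ has Euclidean diameter at most $M$, and $d_\HH$-diameter at most $1$.
\end{lem}

\begin{proof}
Let $\wt T:=\exp^{-1}(T)$ and $\wt V:=\exp^{-1}(V(4c))$. The exponential maps each component of $\wt T$ conformally onto a component of $T$. So the $2\pi i\Z$-translates of a component are pairwise distinct. The function $\delta(\zeta):=\dist(\zeta,\C\setminus\wt T)$ is thus bounded by $\pi$; it is also $2\pi i$-periodic and $1$-Lipschitz.

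Set $a:=e^{8c}$. Along a curve starting at $\zeta$, we have $\delta\leq\delta(\zeta)+s$, where $s$ is Euclidean arclength. By (\ref{eqn:koebe}), the hyperbolic distance in $\wt T$ between $\zeta$ and $\zeta'$ is therefore at least $\frac12\log\bigl(1+|\zeta-\zeta'|/\delta(\zeta)\bigr)$. If this distance is less than $4c$, it follows by symmetry that $|\zeta-\zeta'|\leq a\min(\delta(\zeta),\delta(\zeta'))$.

Choose $\zeta_0$ on the line $\{\re\zeta=\log R_0\}$ at which $\delta$ takes its maximum $\delta_0$ over this line. We may assume that $U\neq\emptyset$, so that $\delta_0>0$. By the previous paragraph, all $\zeta\in\wt V$ satisfy
\begin{equation}\label{eqn:width}
 x(\zeta):=|\re\zeta-\log R_0|\leq a\min(\delta(\zeta),\delta_0).
\end{equation}

Now consider the points $\zeta\in\wt V$ with $\im\zeta=\im\zeta_0$. By (\ref{eqn:width}), they lie on a segment of length $2a\delta_0$. They also satisfy
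\[ \delta_0\leq\delta(\zeta)+x(\zeta)\leq(1+a)\delta(\zeta). \]
Two such points in different components of $\wt T$ are thus at least $2\delta_0/(1+a)$ apart. Consequently, at most $N:=a(a+1)+1$ components of $\wt T$ contain such a point.

The translates of $\log U$ lie in $\wt V$ and in different components of $\wt T$. Hence $\log U$ meets at most $N$ of the lines $\{\im\zeta=\im\zeta_0+2\pi j\}$, $j\in\Z$. Being connected, it has height at most $2\pi(N+1)$. Its width is at most $2\pi a$ by (\ref{eqn:width}). So its diameter is at most $2\pi(a^2+2a+2)\leq10\pi a^2=M$.

By Lemma \ref{lem:contraction}, $\log U$ lies in the half plane $\{\re\zeta>\log r+M\}$. The hyperbolic density of $\HH$ is less than $1/M$ there, which gives the second claim.
\end{proof}

We now collect all points that reach $V(3c)$ by traveling through $G$. Define open sets
\[ \Omega_0:=V(3c),\qquad\Omega_{n+1}:=\Omega_0\cup\bigl(G\cap f^{-1}(\Omega_n)\bigr),\qquad\Omega:=\bigcup_{n\geq0}\Omega_n. \]
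The sequence $(\Omega_n)$ is increasing, and $\Omega\subset T\cap W$. Let $B$ be the union of the components of $\Omega$ that meet $\Omega_0$. This is our nice set. Let $O:=\Omega\setminus B$ be the union of the remaining components, and let $X:=\C\setminus\Omega$.

\begin{prop}[Decomposition of the Plane]\label{prop:nice}
The partition $\C=X\cup B\cup O$ has the following properties.
\begin{enumerate}
 \item $B\subset V(4c)$; in particular $B\subset\D_{Lr_1}$.\label{item:B}
 \item $X$ is disjoint from $V(3c)$, and $f(X\cap G)\subset X$. Also $\cl{\D_r}\cup(\C\setminus T)\subset X\setminus G$.\label{item:X}
 \item $O$ is an open subset of $G$, and $\partial O\subset X\cap\{|z|\geq R_0\}$. The orbit of every point of $O$ leaves $O$ after finitely many steps.\label{item:O}
\end{enumerate}
\end{prop}

\begin{proof}
Claim (\ref{item:X}) follows from $\Omega=\Omega_0\cup(G\cap f^{-1}(\Omega))$ and $\Omega\cup G\subset T\cap W$. For (\ref{item:O}), note that $O\subset\Omega\setminus\Omega_0\subset G$. As $O$ is a union of components of the open set $\Omega$, its boundary is disjoint from $\Omega$. Finally, every orbit starting in $\Omega$ reaches $\Omega_0\subset B$.

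To prove (\ref{item:B}), we show by induction that every component $U$ of $\Omega_n$ satisfies:
\begin{itemize}
 \item[(i)] if $U$ meets $\Omega_0$, then $U\subset V(4c)$;
 \item[(ii)] $\log U$ has $d_\HH$-diameter at most $1$.
\end{itemize}
For $n=0$, this is Lemma \ref{lem:winding}. Suppose that it holds for $n$.

Let $U'$ be a component of $G\cap f^{-1}(\Omega_n)$. Then $f(U')$ lies in a component $U''$ of $\Omega_n$. Choose a branch of the logarithm on $U''$ and a point $z\in U'$, and take $\Pi$ as in (\ref{eqn:Pi}) with $\Pi(\log f(z))=z$. By uniqueness of lifts, $\Pi\circ\log\circ f$ is the identity on $U'$. Hence $U'\subset\Pi(\log U'')$, and by (ii),
\begin{equation}\label{eqn:small}
 U'\text{ has $d_T$-diameter at most }1.
\end{equation}

Now let $U$ be a component of $\Omega_{n+1}$. If $U$ does not meet $\Omega_0$, then it is one of the sets $U'$. In this case (ii) follows from (\ref{eqn:small}) and Lemma \ref{lem:contraction}, since $U\subset G$.

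Suppose instead that $U$ meets $\Omega_0$. Any $z\in U\setminus\Omega_0$ belongs to one of the sets $U'$. This set must meet $\Omega_0$, since otherwise it would be open and closed in $\Omega_{n+1}$, and hence equal to $U$. By (\ref{eqn:small}), $z\in V(3c+1)\subset V(4c)$. This proves (i), and (ii) follows from Lemma \ref{lem:winding}. The induction is complete.

Every point of $B$ is joined to $\Omega_0$ by a path in $\Omega$. By compactness this path lies in some $\Omega_n$, so the point belongs to $V(4c)$ by (i).
\end{proof}

\section{Construction of the Conjugacy}\label{sec:construction}

We first move the set $X$. Here no choices have to be made, because orbits in $X$ cannot enter the buffer before they have left $G$.

\begin{prop}[Motion of $X$]\label{prop:X}
There is a holomorphic motion $h$ of $X$ with $h=\eta$ on $X\setminus G$ and with the following property. If $h'$ is any holomorphic motion of $\C$ that extends $h$, then $\LL h'=h$ on $X\cap\{|z|\geq R_0\}$.
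\end{prop}

\begin{proof}
We construct $h_\lambda$ in the form $\eta_\lambda\circ p_\lambda$, where $p_\lambda$ moves points by a bounded hyperbolic distance.

\smallskip\noindent\emph{Step 1: inverse branches.}
Set $\Delta(w):=D_T(w,5c)$ if $w\in G$, and $\Delta(w):=\{w\}$ otherwise. We agree that $d_T(w,w)=0$ even when $w\notin T$. By Lemma \ref{lem:contraction},
\begin{equation}\label{eqn:etaphi}
 \eta_\lambda=\phi_\lambda\quad\text{on }\Delta(w),\text{ for all }w\in G.
\end{equation}

Let $z\in G$ and $w:=f(z)$; then $\Delta(w)\subset W$. Choose a branch of the logarithm on $\Delta(w)$, take $\Pi$ as in (\ref{eqn:Pi}) with $\Pi(\log w)=z$, and define
\[ \beta^z_\lambda(x):=\Pi(\wt\chi_\lambda(\log x)). \]
This is a continuous map $\D\times\Delta(w)\to T^*$ with $f\circ\beta^z_\lambda=\chi_\lambda$ and $\beta^z_0(w)=z$. By (\ref{eqn:Pi}) and Lemmas \ref{lem:displacement} and \ref{lem:contraction},
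\begin{equation}\label{eqn:beta}
 d_T(\beta^z_\lambda(x),z)\leq c+\tfrac12d_T(x,w)\quad\text{and}\quad d_T(\beta^z_0(x),z)\leq\tfrac12d_T(x,w).
\end{equation}
In particular, $\beta^z_\lambda(\Delta(w))\subset D_T(z,7c/2)\subset\Delta(z)$.

\smallskip\noindent\emph{Step 2: definition of $p_\lambda$.}
Let $z\in X$ and $z_j:=f^j(z)$. Let $m\geq0$ be the first index with $z_m\notin G$, or $m=\infty$ if there is none. For finite $n\leq m$, set
\[ p^n_\lambda(z):=\beta^{z_0}_\lambda\circ\dots\circ\beta^{z_{n-1}}_\lambda(z_n), \]
with $p^0_\lambda(z):=z$. By (\ref{eqn:beta}) and induction, $d_T(p^n_\lambda(z),z)\leq2c$. For $n\geq1$, we have
\[ \psi_\lambda\bigl(f(p^n_\lambda(z))\bigr)=\eta_\lambda\bigl(p^{n-1}_\lambda(z_1)\bigr). \]
So Lemma \ref{lem:holomorphic} and (\ref{eqn:etaphi}) show inductively that $u_n(\lambda):=\eta_\lambda(p^n_\lambda(z))$ is holomorphic, with $u_n(0)=z$. If $m<\infty$, we set $p_\lambda(z):=p^m_\lambda(z)$.

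Suppose that $m=\infty$, and fix $\lambda$. Let $U_j:=\phi_\lambda(\Delta(z_j))$, and consider
\[ b_j:=\phi_\lambda\circ\beta^{z_j}_\lambda\circ\phi_\lambda^{-1}:U_{j+1}\to U_j. \]
By (\ref{eqn:etaphi}), $f_\lambda\circ b_j=\id$. Hence $b_j$ is holomorphic and injective. Its image is surrounded in $U_j$ by the annulus $\phi_\lambda\bigl(\Delta(z_j)\setminus\cl{D_T(z_j,7c/2)}\bigr)$, whose modulus is bounded below in terms of $c$ and $K_0$.

The domain $b_0\circ\dots\circ b_{n-1}(U_n)$ is thus surrounded, in the bounded domain $U_0$, by $n$ disjoint nested annuli of definite modulus. By Gr\"otzsch's inequality its diameter tends to zero. It contains $u_k(\lambda)$ for all $k\geq n$, so $(u_n)$ converges pointwise. Since $u_n(\lambda)\in\phi_\lambda(\Delta(z))$, the sequence is locally bounded, and its limit is holomorphic. We set $p_\lambda(z):=\lim_{n\to\infty} p^n_\lambda(z)$.

In both cases $h_\lambda(z):=\eta_\lambda(p_\lambda(z))$ is holomorphic in $\lambda$, and $h_0(z)=z$. For $z\in X\setminus G$ we have $p_\lambda(z)=z$, while for $z\in X\cap G$,
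\begin{equation}\label{eqn:p}
 p_\lambda(z)=\beta^z_\lambda\bigl(p_\lambda(f(z))\bigr)\in T^*\quad\text{and}\quad d_T(p_\lambda(z),z)\leq2c.
\end{equation}

\smallskip\noindent\emph{Step 3: injectivity.}
Fix $\lambda$, and let $z,z'\in X$ with $p_\lambda(z)=p_\lambda(z')$. If neither point lies in $G$, then $z=z'$.

It is impossible that $z\in G$ and $z'\notin G$. In that case, (\ref{eqn:p}) would give $z'=p_\lambda(z)\in T^*$ and $d_T(z,z')\leq2c$. Since $z'\in T^*\setminus G$, we would have $|z'|\leq R_0<|z|$. The geodesic from $z$ to $z'$ would meet the circle of radius $R_0$, so that $z\in V(3c)$. This contradicts $z\in X$.

Now suppose that $z,z'\in G$. Then $w:=f(z)$ and $w':=f(z')$ belong to $X$. Applying $\chi_\lambda^{-1}\circ f$ to (\ref{eqn:p}), we find that $p_\lambda(w)=p_\lambda(w')=:x$. By what we have just shown, either $w=w'\notin G$, or $w,w'\in G$ and $d_T(w,w')\leq4c$. In both cases $Y:=\Delta(w)\cap\Delta(w')$ contains $x$, $w$ and $w'$. It is connected, being a point or an intersection of two hyperbolic disks.

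On $\D\times Y$, the maps $\beta^z$ and $\beta^{z'}$ are lifts of the same map under $f$, and they agree at $(\lambda,x)$. Hence they coincide. In particular $z'=\beta^{z'}_0(w')=\beta^z_0(w')$, and (\ref{eqn:beta}) gives
\begin{equation}\label{eqn:half}
 d_T(z,z')\leq\tfrac12d_T(w,w').
\end{equation}

We can now repeat the argument with $w$ and $w'$. Either the two orbits leave $G$ at the same time and at the same point, or they remain in $G$ forever at distance at most $4c$. In both cases, iterating (\ref{eqn:half}) yields $z=z'$. Thus $p_\lambda$ is injective, and $h$ is a holomorphic motion of $X$.

\smallskip\noindent\emph{Step 4: invariance.}
Let $h'$ extend $h$. Then $h'=\eta=\psi$ on $\cl{\D_r}$, so $\LL h'$ is defined. Let $z\in X$ with $|z|\geq R_0$.

If $z\in G$, then $f(z)\in X$, and (\ref{eqn:p}) shows that $f(p_\lambda(z))=\psi_\lambda^{-1}(h'_\lambda(f(z)))$. So the continuous map $\lambda\mapsto p_\lambda(z)$ is the map $\ell_z$ of Lemma \ref{lem:lift}. By (\ref{eqn:etaphi}), $(\LL h')_\lambda(z)=\phi_\lambda(p_\lambda(z))=h_\lambda(z)$.

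If $z\notin G$, then $z\notin T^*$, because the points of $T^*$ of modulus $R_0$ lie in $V(3c)$. Hence $(\LL h')_\lambda(z)=\phi_\lambda(z)=\eta_\lambda(z)=h_\lambda(z)$.
\end{proof}

It remains to fill in the buffer and to spread the result over $O$ by the usual pullback argument.

\begin{proof}[Proof of Theorem \ref{thm:family}]
Use Proposition \ref{prop:lambda} to extend $h$ to a holomorphic motion $h^0$ of $\C$. Given a holomorphic motion $h^n$ of $\C$ that agrees with $h^0$ outside $O$, define
\[ h^{n+1}:=\begin{cases}\LL h^n&\text{on }O,\\ h^0&\text{on }\C\setminus O.\end{cases} \]
By Propositions \ref{prop:X} and \ref{prop:nice}(\ref{item:O}), the motions $\LL h^n$ and $h^0$ agree on $\partial O$. So $h^{n+1}$ is again a holomorphic motion, by Lemma \ref{lem:gluing}.

For $z\in O$, the function $\lambda\mapsto h^{n+1}_\lambda(z)$ is determined by the function $\lambda\mapsto h^n_\lambda(f(z))$. Hence, if the orbit of $z$ first leaves $O$ at time $m$, then $\lambda\mapsto h^n_\lambda(z)$ is the same function for all $n\geq m$. Thus the sequence $(h^n)$ is eventually constant at every point of the plane.

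Its limit $\Psi$ is a holomorphic motion of $\C$, because on any two given points it agrees with a single $h^n$. It extends $h$, and it satisfies $\LL\Psi=\Psi$ on $O$. By Proposition \ref{prop:X}, the same equation holds on $X\cap\{|z|\geq R_0\}$.

Set $\Phi:=\LL\Psi$. The first claim of the theorem is part of Lemma \ref{lem:lift}. The second holds because $\{|z|\geq Lr_1\}$ is disjoint from $B$, and the third because $\cl{\D_r}\cup(\C\setminus T)\subset X\setminus G$.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $f(0)\neq\infty$; otherwise, conjugate $f$ by a translation and precompose $\phi$ and $\psi$ with it. Increase $r$ so that it is as in Section \ref{sec:motions}. Since $g$ is holomorphic on $\phi(T^*)$, the Beltrami coefficients of $\phi$ and $\psi$ satisfy $\mu_\phi=f^*\mu_\psi$ almost everywhere on $T^*$. Choose numbers $k$, $s$ and $s'$ with
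\[ \frac{K-1}{K+1}<k<s<s'<1\quad\text{and}\quad\frac{s+k}{s-k}\leq K'. \]

For $\lambda\in\D$, let $\phi^\lambda$ be the quasiconformal map with Beltrami coefficient $\lambda\mu_\phi/k$ that fixes $0$ and $1$. It depends holomorphically on $\lambda$ \cite{AB}. We have $\phi=e^\alpha\phi^k+\gamma$ for suitable $\alpha,\gamma\in\C$. Hence
\[ \phi_\lambda:=e^{\alpha\lambda/k}\phi^\lambda+\gamma\lambda/k \]
is a holomorphic motion with $\phi_k=\phi$. Define $\psi_\lambda$ in the same way. Then $\mu_{\phi_\lambda}=f^*\mu_{\psi_\lambda}$ on $T^*$. So $f_\lambda:=\psi_\lambda\circ f\circ\phi_\lambda^{-1}$ is holomorphic on $\phi_\lambda(T^*)$, and $f_k=g$.

By compactness, there is $r_1>r$ such that $\phi_\lambda^{-1}(\psi_\lambda(\cl{\D_r}))\subset\D_{r_1}$ for $|\lambda|\leq s'$. Thus $\psi_\lambda$ on $\cl{\D_r}$ and $\phi_\lambda$ on $\{|z|\geq r_1\}$ together form a holomorphic motion with parameter disk $\D_{s'}$. By Proposition \ref{prop:lambda}, it extends to a motion $\eta$ of $\C$ over this disk.

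For $|\lambda|<s$, all three motions are $K_0$-quasiconformal with $K_0:=(s'+s)/(s'-s)$. So $(\phi_{s\lambda},\psi_{s\lambda},\eta_{s\lambda})_{\lambda\in\D}$ is admissible. Apply Theorem \ref{thm:family} to this triple and evaluate at $\lambda=k/s$. The resulting maps $\Phi$ and $\Psi$ are $\frac{s+k}{s-k}$-quasiconformal. They satisfy $g\circ\Phi=\Psi\circ f$ and agree outside $\D_R$, where $R:=Lr_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Let $L$ be the constant of Theorem \ref{thm:family} for $K_0=3$. Set $f:=E_{\kappa_1}$, $d:=\kappa_2-\kappa_1$ and $r:=R/(3L)$. If $C\geq24L$, then $r\geq8(1+|\kappa_1|+|\kappa_2|)$, so $r$ is as in Section \ref{sec:motions}.

Let $\tau$ be the continuous function that equals $r$ on $[0,r]$, vanishes on $[3r,\infty)$ and is affine in between. Define
\[ \phi_\lambda:=\id,\qquad\psi_\lambda(w):=w+\lambda r,\qquad\eta_\lambda(w):=w+\lambda\tau(|w|). \]
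Since $\tau$ is $\frac12$-Lipschitz, $\eta_\lambda$ changes distances by a factor between $\frac12$ and $\frac32$. So the triple is $(3,3r)$-admissible, with $f_\lambda=E_{\kappa_1+\lambda r}$.

Let $\Phi_\lambda$ and $\Psi_\lambda$ be given by Theorem \ref{thm:family}, and let $\Phi$ and $\Psi$ be their values at $\lambda=d/r$. As $|d|/r\leq1/8$, their dilatation is at most $1+3|d|/r=1+9L|d|/R$. They agree on $\{|z|\geq R\}$ and satisfy $E_{\kappa_2}\circ\Phi=\Psi\circ E_{\kappa_1}$. This gives (\ref{eqn:outer}) and (\ref{eqn:tract}).

It remains to prove (\ref{eqn:asymptotics}). Let $z\in\C$ and $w:=E_{\kappa_1}(z)$. Since $\Psi_\lambda(\kappa_1)=\kappa_1+\lambda r$, the functional equation reads
\begin{equation}\label{eqn:quotient}
 \exp(\Phi_\lambda(z)-z)=\frac{\Psi_\lambda(w)-\Psi_\lambda(\kappa_1)}{w-\kappa_1}.
\end{equation}
Every point $\kappa_1-t$ with $t\geq0$ lies in $\D_r$ or in the left half plane, and the latter is disjoint from $T$. So $\Psi_\lambda=\eta_\lambda$ at these points, and
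\[ |\Psi_\lambda(\kappa_1-t)-\Psi_\lambda(\kappa_1)|\leq\tfrac32t. \]
For $|\lambda|\leq1/2$, the map $\Psi_\lambda$ is $3$-quasiconformal. Hence the maximum and minimum of $|\Psi_\lambda-\Psi_\lambda(\kappa_1)|$ on any circle around $\kappa_1$ differ by at most an absolute factor. Taking $t=|w-\kappa_1|$, we see from (\ref{eqn:quotient}) that $\re(\Phi_\lambda(z)-z)\leq H$ for an absolute constant $H>0$.

The function $\lambda\mapsto\Phi_\lambda(z)-z$ vanishes at $0$. By the Borel--Carath\'eodory inequality, its modulus is at most $8H|\lambda|$ for $|\lambda|\leq1/4$. With $C_1:=24HL$, we conclude that
\begin{equation}\label{eqn:uniform}
 |\Phi(z)-z|\leq C_1|d|/R\quad\text{for all }z\in\C.
\end{equation}
We take $C:=\max(24L,3C_1)$. Then (\ref{eqn:uniform}) implies (\ref{eqn:asymptotics}) when $\exp(\re z)\leq2R$. Moreover, the right side of (\ref{eqn:uniform}) is at most $\min(1,|d|)$.

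If $\exp(\re z)>2R$, then $|w|\geq R$, and so $\Psi(w)=\Phi(w)$. By (\ref{eqn:quotient}),
\[ |\exp(\Phi(z)-z)-1|=\frac{|\Phi(w)-w-d|}{\exp(\re z)}\leq\frac{2|d|}{\exp(\re z)}. \]
Since $|\exp(\zeta)-1|\geq|\zeta|/4$ for $|\zeta|\leq1$, it follows that
\[ |\Phi(z)-z|\leq\frac{8|d|}{\exp(\re z)}\leq\frac{12|d|}{R+\exp(\re z)}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dimension}]
We follow the argument of \cite{RS}. Let $K'>K$, and take $\Psi$ and $R$ from Theorem \ref{thm:main}. Let $I_R$ be the set of $z\in I(f)$ with $|f^n(z)|\geq R$ for all $n\geq0$. Since $I(f)=\bigcup_nf^{-n}(I_R)$, the two sets have the same dimension, and $I_R$ has positive area if $I(f)$ does. By (\ref{eqn:outerB}), $\Psi(I_R)\subset I(g)$.

Quasiconformal maps preserve sets of positive area, so the first claim follows by symmetry. By Astala's theorem \cite{astala}, a $K'$-quasiconformal map increases the quantity $1/\dim-1/2$ of a set by at most the factor $K'$. Apply this to $\Psi$ and $I_R$, and let $K'\to K$.
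\end{proof}

\section{Further Questions}\label{sec:questions}

Let $K(R)$ be the infimum of the dilatations of all quasiconformal solutions of (\ref{eqn:outer}), for fixed parameters that are not congruent modulo $2\pi i$. By Theorem \ref{thm:exp} and Proposition \ref{prop:lower}, $R\,(K(R)-1)$ stays between two positive constants as $R\to\infty$.

\begin{question}[Extremal Dilatation]
Does $R\,(K(R)-1)$ have a limit, and what is its value?
\end{question}

Proposition \ref{prop:lipschitz} locates an obstruction to smoothness at periodic points near infinity. It says nothing about points whose orbits enter the disk $\D_R$.

\begin{question}[Smoothness]
Can $\Psi$ be chosen to be a diffeomorphism outside the set of points whose orbits remain in $\{|z|\geq R\}$?
\end{question}

Finally, we have seen that Theorem \ref{thm:main} fails for some functions outside $\B$, but there is no evident reason for it to fail for all of them.

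\begin{question}[Unbounded Singular Sets]
Which entire functions are conjugate on a neighborhood of infinity to every function in their quasiconformal equivalence class?
\end{question}

\begin{thebibliography}{MSS}

\bibitem[AB]{AB} L.~Ahlfors and L.~Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. (2) \textbf{72} (1960), 385--404.

\bibitem[AC]{AC} M.~Aspenberg and W.~Cui, \emph{Hausdorff dimension of escaping sets of meromorphic functions}, arXiv:2004.11283.

\bibitem[A]{astala} K.~Astala, \emph{Area distortion of quasiconformal mappings}, Acta Math. \textbf{173} (1994), 37--60.

\bibitem[AIM]{AIM} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem[BRe]{BR} W.~Bergweiler and L.~Rempe, \emph{The escaping set in transcendental dynamics}, Jahresber. Dtsch. Math.-Ver. \textbf{127} (2025), 1--141.

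\bibitem[BRo]{bersroyden} L.~Bers and H.~L.~Royden, \emph{Holomorphic families of injections}, Acta Math. \textbf{157} (1986), 259--286.

\bibitem[D]{dobbs} N.~Dobbs, \emph{Nice sets and invariant densities in complex dynamics}, Math. Proc. Cambridge Philos. Soc. \textbf{150} (2011); arXiv:0902.3140.

\bibitem[EL]{EL} A.~Eremenko and M.~Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier \textbf{42} (1992), 989--1020.

\bibitem[MSS]{MSS} R.~Ma\~n\'e, P.~Sad and D.~Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 193--217.

\bibitem[MU]{MU} V.~Mayer and M.~Urba\'nski, \emph{The exact value of Hausdorff dimension of escaping sets of class $\B$ meromorphic functions}, arXiv:2103.02254.

\bibitem[M]{milnor} J.~Milnor, \emph{Dynamics in one complex variable}, third ed., Princeton University Press, 2006.

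\bibitem[R1]{R1} L.~Rempe, \emph{Topological dynamics of exponential maps on their escaping sets}, Ergodic Theory Dynam. Systems \textbf{26} (2006); arXiv:math/0309107.

\bibitem[R2]{R2} L.~Rempe, \emph{Rigidity of escaping dynamics for transcendental entire functions}, Acta Math. \textbf{203} (2009); arXiv:math/0605058.

\bibitem[ReS]{RS} L.~Rempe and G.~M.~Stallard, \emph{Hausdorff dimensions of escaping sets of transcendental entire functions}, Proc. Amer. Math. Soc. \textbf{138} (2010); arXiv:0904.3072.

\bibitem[RiS]{ripponstallard} P.~J.~Rippon and G.~M.~Stallard, \emph{Iteration of a class of hyperbolic meromorphic functions}, Proc. Amer. Math. Soc. \textbf{127} (1999), 3251--3258.

\bibitem[RL]{RL} J.~Rivera-Letelier, \emph{A connecting lemma for rational maps satisfying a no-growth condition}, Ergodic Theory Dynam. Systems \textbf{27} (2007); arXiv:math/0602390.

\bibitem[S]{slodkowski} Z.~S{\l}odkowski, \emph{Holomorphic motions and polynomial hulls}, Proc. Amer. Math. Soc. \textbf{111} (1991), 347--355.

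\end{thebibliography}

\end{document}
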